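# Exact Interference Thresholds for Energy-Aware Competitive Power Allocation Under QoS Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies the multicarrier game of Bacci, Belmega, Mertikopoulos and Sanguinetti, in which each user maximizes its energy efficiency subject to a minimum rate. We give explicit spectral-radius conditions for the existence and uniqueness of a Debreu equilibrium and for the convergence of asynchronous water-filling. At a fixed spectral efficiency, earlier conditions require cross gains that decay exponentially with the number $N$ of subcarriers. Our existence condition does not depend on $N$, and our uniqueness condition does not deteriorate with $N$ when frequency selectivity is bounded. We then determine the exact worst-case interference thresholds for existence, uniqueness and convergence, for every $N\ge2$ and including the boundary cases. In particular, feasibility of the rate targets implies none of these properties. The thresholds are also computational. Above the uniqueness threshold, deciding whether there is a second equilibrium is NP-hard and approximating an equilibrium is PPAD-hard. Above the existence threshold, deciding existence is NP-hard, even for feasible networks.

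## I. Introduction

Dense heterogeneous networks reuse the same spectrum in many cells, and their backhaul is often too limited for central coordination. Each terminal must then choose its powers from local measurements, saving energy while meeting a quality of service (QoS) target. A designer needs to know how much interference such a system can bear before these individual decisions stop settling at a predictable operating point.

Non-cooperative game theory is the usual framework for this question. For rate maximization under power budgets, the analysis of iterative water-filling began in [2] and led to contraction conditions that also cover asynchronous updates [3], [4]. Examples of divergence are discussed in [5]. Rate targets are harder to handle, because the action sets become coupled and unbounded. Pang, Scutari, Facchinei and Wang [6] obtained existence, uniqueness and convergence conditions for power minimization under such targets. Energy-efficiency games without rate targets were studied in [7], [8].

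Bacci, Belmega, Mertikopoulos and Sanguinetti [1] combined energy efficiency with rate targets. They characterized the equilibria and stated a Frobenius-norm condition for uniqueness and convergence. They also observed that their algorithm converged in every feasible scenario that they simulated. The model was extended to self-interference and power budgets in [9], where the multicarrier conditions are again only sufficient.

The explicit conditions of [1] and [6] must allow for a user that places its whole rate on one subcarrier. With $N$ subcarriers and a target of $\theta$ b/s/Hz, they require coupling of order $2^{-N\theta}$, and the uniqueness condition of [6] requires order $4^{-N\theta}$.

### A. Summary of contributions

We first improve these sufficient conditions (Propositions 2–5). We then show how far they can be improved (Propositions 6 and 7). Let $a$ bound the total normalized cross gain at each receiver, let $\theta$ bound the rate targets, and let $q>0$ bound the ratio of circuit power to normalized noise. Put $\Gamma=\max\{2^{N\theta}-1,\eta(q)\}$, with $\eta$ defined in (3). For every $N\ge2$ the outcome is as follows.

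| Interference bound | Equilibria | Computation |
|---|---|---|
| $a\le1/\Gamma$ | exactly one | water-filling converges |
| $1/\Gamma<a<1/(2^\theta-1)$ | at least one, possibly several | water-filling may cycle; approximation is PPAD-hard; multiplicity is NP-hard |
| $a\ge1/(2^\theta-1)$ | possibly none, even if the targets are feasible | existence is NP-hard if the inequality is strict |

We also show that [1, Prop. 2] needs a correction when there are three or more users (Remark 2).

The main tool is a sharp Lipschitz bound for the best response in an oscillation norm. The dual of this norm appears in the convergence proof of [2] for fixed power budgets. The passage from single-user bounds to a spectral-radius condition follows [4]. For the converse results, we build amplifiers and logic gates from weakly coupled users, and use the Pure-Circuit problem of [13] for PPAD-hardness.

### B. Paper outline and notation

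Section II describes the model. Section III treats existence and uniqueness, and Section IV treats convergence. Section V gives the exact thresholds, Section VI a numerical example, and Section VII the conclusions. Proofs are in the appendices.

Vector inequalities are entrywise, $\circ$ is the entrywise product, $\mathbf e_n$ is a coordinate vector, and $\rho(\cdot)$ is the spectral radius. We write $t^\pm=\max\{0,\pm t\}$. The mean of the entries of $\mathbf v$ indexed by $\mathcal T$ is $\langle\mathbf v\rangle_{\mathcal T}$, and the mean of all entries is $\langle\mathbf v\rangle$.

## II. System Model and Problem Formulation

### A. System model

There are $K$ users sharing the subcarriers $\mathcal N=\{1,\dots,N\}$. User $k$ transmits with powers $\mathbf p_k\in\mathbb R_+^N$. Let $\omega_{kj,n}\ge0$ be the power gain from user $j$ to the detector of user $k$ on subcarrier $n$, with $\omega_{kk,n}>0$, and let $\sigma^2>0$ be the noise power. Set $s_{k,n}=\sigma^2/\omega_{kk,n}$, $a_{kj,n}=\omega_{kj,n}/\omega_{kk,n}$ for $j\ne k$, and $a_{kk,n}=0$. The normalized noise plus interference is

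$$x_{k,n}(\mathbf p)=s_{k,n}+\sum_j a_{kj,n}p_{j,n}.\tag{1}$$

This is $1/\mu_{k,n}$ in the notation of [1]. All values $s_{k,n}>0$ and $a_{kj,n}\ge0$ can be realized with one user per cell and single-antenna access points.

For nonempty $\mathcal T\subseteq\mathcal N$, let $\mathbf A_{\mathcal T}$ be the $K\times K$ matrix with entries $\max_{n\in\mathcal T}a_{kj,n}$. We write $\mathbf A=\mathbf A_{\mathcal N}$.

### B. Problem formulation

User $k$ has circuit power $c_k\ge0$ and rate target $\theta_k\ge0$ b/s/Hz, not both zero. Put $R_k=N\theta_k\ln2$ and $g_k=2^{N\theta_k}-1$. Up to a constant factor in the objective, its problem is

$$\max_{\mathbf p_k\ge\mathbf 0}\ \frac{\sum_n\ln(1+p_{k,n}/x_{k,n})}{c_k+\sum_np_{k,n}}\quad\text{subject to}\quad\sum_n\ln(1+p_{k,n}/x_{k,n})\ge R_k.\tag{2}$$

The network is *feasible* if some profile meets all the rate constraints. As in the analysis of [1], there are no power caps. When every $c_k$ is zero, (2) is equivalent to the power minimization problem of [6].

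We use the functions

$$h(\gamma)=(1+\gamma)\ln(1+\gamma)-\gamma,\qquad \eta(q)=\frac{\bar\gamma}{\ln(1+\bar\gamma)},\ \text{ where }\bar\gamma\ge0,\ h(\bar\gamma)=q,\tag{3}$$

with $\eta(0)=1$. Both are continuous and strictly increasing on $[0,\infty)$, and $\eta(q)\sim q/\ln^2q$ as $q\to\infty$.

## III. Game-Theoretic Analysis

### A. Equilibria and best responses

**Definition 1.** A profile $\mathbf p^\star$ is a *Debreu equilibrium* (DE) [10] if, for every $k$, the vector $\mathbf p_k^\star$ solves (2) with $\mathbf x_k=\mathbf x_k(\mathbf p^\star)$.

We drop the index $k$ when discussing one user. The following is a form of the characterization in [1], [11].

**Proposition 1.** *For $\mathbf x>\mathbf 0$, problem (2) has the unique solution $F_n(\mathbf x)=(L(\mathbf x)-x_n)^+$. Here $L(\mathbf x)$ is the least level $L$ at which the numbers $\gamma_n=(L/x_n-1)^+$ satisfy*

$$\sum_n\ln(1+\gamma_n)\ge R,\qquad\sum_nx_nh(\gamma_n)\ge c.\tag{4}$$

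*The function $L$ is nondecreasing in $\mathbf x$ and locally Lipschitz.*

*Proof:* See Appendix A. ∎

At least one inequality in (4) is tight. We call the user *rate-limited* if the first is tight, and *efficiency-limited* if the second is. The DE are the fixed points of the continuous map $\mathcal B$ given by $\mathcal B_k(\mathbf p)=\mathbf F_k(\mathbf x_k(\mathbf p))$.

### B. Feasibility and equilibrium existence

**Proposition 2.** *Suppose that, for some nonempty $\mathcal T\subseteq\mathcal N$,*

$$\rho\big(\operatorname{diag}(2^{N\theta_k/|\mathcal T|}-1)\,\mathbf A_{\mathcal T}\big)<1.\tag{5}$$

*Then the set of DE is nonempty and compact, for all noise levels and circuit powers. In particular, this holds if $\rho(\operatorname{diag}(2^{\theta_k}-1)\mathbf A)<1$.*

*Proof:* See Appendix B. ∎

*Remark 1.* The explicit existence condition in [6, Thm. 5] is equivalent to (5) holding for *every* singleton $\mathcal T$. Proposition 2 shows that one singleton suffices. The choice $\mathcal T=\mathcal N$ removes $N$ from the exponent.

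### C. Equilibrium uniqueness

Our condition uses a bound $X_k$ on the mean of $\mathbf x_k$, for which two choices are allowed. The first is $X_k=\infty$ for all $k$. For the second, take any $\mathbf D=\operatorname{diag}(d_k)$ with $d_k>0$, $d_k\ge2^{\theta_k}-1$ and $\rho(\mathbf{DA})<1$, and set

$$\mathbf X=(\mathbf I-\mathbf{AD})^{-1}(\bar{\mathbf s}+\mathbf A\bar{\mathbf c}),\qquad\bar s_k=\langle\mathbf s_k\rangle,\qquad\bar c_k=\frac{c_k}{N\ln(1+d_k)}.\tag{6}$$

With either choice, define

$$\Gamma_{k,n}=\max\left\{\eta\Big(\frac{c_k}{s_{k,n}}\Big),\ \min\Big\{g_k,\frac{2^{\theta_k}X_k}{s_{k,n}}\Big\}\right\},\qquad M_{kj}=\max_n\Gamma_{k,n}a_{kj,n}.\tag{7}$$

**Proposition 3.** *If $\rho(\mathbf M)<1$, the game has exactly one DE.*

*Proof:* See Appendices C and D. ∎

*Remark 2.* Condition (23) of [1] reads $C_k<1$ for all $k$, where $C_k=\Xi_k\sum_{j\ne k}\sum_n\omega_{kj,n}^2$. Here $\Xi_k$ is the supremum of the squared Frobenius norm of the best-response Jacobian with respect to the unnormalized interference.

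As printed, this condition is not sufficient. Take $K=3$, $N=1$, $\sigma^2=\omega_{kk}=1$, $\omega_{kj}=0.6$, $\theta_k=1$ and $c_k=1/4<h(1)$. The best response is always $p_k=x_k$, so $\Xi_k=1$ and $C_k=0.72$. However, summing the rate constraints gives $\sum_kp_k\ge3+1.2\sum_kp_k$, which is impossible.

The per-user estimates of [1] do give a contraction if $(K-1)C_k<1$ for all $k$. Appendix D shows that this corrected condition implies $\rho(\mathbf M)<1$, already with $X_k=\infty$, whenever $N\ge2$ and each $R_k$ is zero or at least one nat.

The uniqueness condition of [6] normalizes the cross gains differently. A dual argument improves it in its own normalization.

**Proposition 4.** *Let all $c_k=0$, and suppose that $x_{k,n}\le\bar x_{k,n}$ at every DE. Put $\hat A_{kj}=\max_na_{kj,n}\bar x_{j,n}/s_{k,n}$. If $\rho(\operatorname{diag}(\max\{1,e^{R_k}-1\})\hat{\mathbf A})<1$, there is at most one DE.*

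*Proof:* See Appendix D. ∎

The condition in [6, Thm. 9] has the same form, for a particular $\bar{\mathbf x}$, with the larger factor $e^{2R_k}$ in place of $\max\{1,e^{R_k}-1\}$.

## IV. Distributed Implementation

To evaluate $\mathcal B_k$, user $k$ needs only the vector $\mathbf x_k$ from its access point. Algorithm 1 of [1] is the *synchronous iteration* $\mathbf p[t+1]=\mathcal B(\mathbf p[t])$, started at $\mathbf 0$. In an *asynchronous iteration* [12], only some users update at each step, possibly from outdated powers. We assume that every user updates infinitely often and that the time stamps of the powers used tend to infinity.

**Proposition 5.** *If $\rho(\mathbf M)<1$, every asynchronous iteration converges to the DE from every initial profile. The synchronous iteration converges geometrically.*

*Proof:* See Appendix D. ∎

## V. Exact Thresholds

### A. Existence, uniqueness and convergence

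Let $\mathcal C=\mathcal C(N,\theta,q,a)$ be the class of networks with $N$ subcarriers and any number of users such that, for all $k$ and $n$,

$$\theta_k\le\theta,\qquad c_k\le q\,s_{k,n},\qquad\sum_jA_{kj}\le a.\tag{8}$$

Put

$$\Gamma=\max\{2^{N\theta}-1,\ \eta(q)\}.\tag{9}$$

Throughout this section, $N\ge2$ and $\Gamma>1$. The latter is automatic when $q>0$, which is the setting of [1]. It also holds for power minimization with $N\theta>1$.

**Proposition 6.**

*(a) Every network in $\mathcal C$ has a DE if and only if $a(2^\theta-1)<1$. Otherwise, $\mathcal C$ contains a feasible three-user network with no DE.*

*(b) If $a\Gamma\le1$, every network in $\mathcal C$ has exactly one DE, and the synchronous iteration converges to it from every initial profile.*

*(c) If $a\Gamma>1$, then $\mathcal C$ contains a network with several DE. It also contains a network with exactly one DE on which the synchronous iteration started at $\mathbf 0$ does not converge.*

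*Proof:* See Appendix E for (a) and (b), and Appendix F for (c). ∎

*Remark 3.* The convergence on all feasible instances observed in [1, Remarks 5 and 6] is therefore not a general property of the game. Nor does multiplicity require a large network. Two users suffice if $a\Gamma>1$ and $\Gamma=\eta(q)$, or if $a>2^{1-N\theta}$ and $\Gamma>\eta(q)$ (Appendix F).

### B. Computational complexity

One would like an efficiently checkable necessary and sufficient condition for each individual network. The next result excludes this beyond the thresholds, unless P = NP. Call $\mathbf p\ge\mathbf 0$ an *$\varepsilon$-equilibrium* if $\|\mathbf p-\mathcal B(\mathbf p)\|_\infty\le\varepsilon$.

**Proposition 7.** *Fix $N,\theta,q,a$, and consider networks in $\mathcal C$ with rational data.*

*(a) If $a\Gamma>1$, it is NP-hard to distinguish networks with exactly one DE from networks with several.*

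*(b) If $a\Gamma>1$, there is a constant $\varepsilon>0$ such that finding an $\varepsilon$-equilibrium is PPAD-hard, even among networks that have a DE.*

*(c) If $a(2^\theta-1)>1$, it is NP-hard to decide whether a DE exists, even among feasible networks.*

*Proof:* See Appendix G. ∎

*Remark 4.* If $a\Gamma<1$, the estimate (17) below shows that the synchronous iteration from $\mathbf 0$ has residual at most $(a\Gamma)^t\|\mathcal B(\mathbf 0)\|_\infty$ at time $t$. This rate does not depend on $K$.

## VI. Numerical Example

Consider a network satisfying (8) with $\theta>0$ and $s\le s_{k,n}\le\kappa s$ for all $k,n$. Take $d_k=2^\theta-1$ and put $R=N\theta\ln2$. If $a(2^\theta-1)<1$, then (6) gives

$$X_k\le s\,\frac{\kappa+aq/R}{1-a(2^\theta-1)}.$$

Bounding the row sums of $\mathbf M$, we obtain uniqueness and asynchronous convergence whenever

$$a\,\eta(q)<1\qquad\text{and}\qquad a\big[2^\theta(\kappa+1+aq/R)-1\big]<1.\tag{10}$$

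This requirement only weakens as $N$ grows.

Take $N=96$ as in [1], with $\theta_k=1$, $\kappa=10$ and $q=100$, so that $\eta(q)\approx10.1$. Then (10) holds for $a\le0.047$, and a DE exists for every $a<1$. In contrast, condition (23) of [1] forces every $a_{kj,n}$ below $1/(2^{96}-1)\approx1.3\times10^{-29}$. By Proposition 6(c), the restriction on $\kappa$ cannot be dropped from the uniqueness statement.

## VII. Conclusions and Perspectives

The energy-efficiency game has two distinct worst-case thresholds. Existence is governed by the rate per subcarrier. Uniqueness, convergence and tractability are governed by the total rate and the circuit power, through (9). Bounded frequency selectivity removes the exponential dependence on $N$.

These thresholds concern a class of networks, and an individual network may behave well above them. Open questions include the behavior of randomly drawn channels, the exact threshold for a fixed number of rate-limited users, and the effect of power caps.

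## Appendix A: Proof of Proposition 1

For a given total power, the rate is uniquely maximized by water-filling. It therefore suffices to optimize over $p_n=(L-x_n)^+$ with $L>\min_nx_n$.

Let $r(L)$ and $E(L)$ be the two left-hand sides in (4), and let $P(L)=\sum_np_n$. Then $E=Lr-P$, and $P'=Lr'$ away from finitely many points. Hence the derivative of $r/(c+P)$ has the sign of $c-E$. Both $r$ and $E$ increase strictly from $0$ to $\infty$, which proves the characterization.

For fixed $L$, both $r$ and $E$ are nonincreasing in each $x_n$, so $L(\mathbf x)$ is nondecreasing. Multiplying $L$ and $\mathbf x$ by $\alpha\ge1$ preserves $r$ and multiplies $E$ by $\alpha$. Thus $L(\alpha\mathbf x)\le\alpha L(\mathbf x)$. These two facts give

$$|\ln L(\mathbf x)-\ln L(\mathbf x')|\le\max_n|\ln x_n-\ln x_n'|,$$

so $L$ is locally Lipschitz. ∎

## Appendix B: Proof of Proposition 2

**Lemma 1.** *If $d>0$ and $|\mathcal T|\ln(1+d)\ge R$, then*

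$$\langle\mathbf F(\mathbf x)\rangle_{\mathcal T}\le d\,\langle\mathbf x\rangle_{\mathcal T}+\frac{c}{|\mathcal T|\ln(1+d)}.\tag{11}$$

*Moreover, a rate-limited user has $L(\mathbf x)\le2^\theta\langle\mathbf x\rangle$.*

*Proof:* Suppose the user is rate-limited, and put $r_n=\ln(1+\gamma_n)$. Then $F_n=L(1-e^{-r_n})$ and $x_n\ge Le^{-r_n}$ for all $n$. By Jensen's inequality, the mean of $e^{-r_n}$ over $\mathcal T$ is at least $e^{-R/|\mathcal T|}\ge1/(1+d)$. Hence

$$\langle\mathbf F\rangle_{\mathcal T}\le\frac{dL}{1+d},\qquad\langle\mathbf x\rangle_{\mathcal T}\ge\frac L{1+d}.$$

This gives (11). Taking $\mathcal T=\mathcal N$ and $d=2^\theta-1$ gives the bound on $L$.

Suppose the user is efficiency-limited. Convexity of $h$ gives $h(\gamma_n)\ge(\gamma_n-d)\ln(1+d)$. Multiply by $x_n$, sum over $\mathcal T$, and use $\sum_{n\in\mathcal T}x_nh(\gamma_n)\le c$. ∎

By (5) and continuity, we can choose positive $d_k\ge2^{N\theta_k/|\mathcal T|}-1$ with $\rho(\mathbf{DA}_{\mathcal T})<1$. Let $P_k(\mathbf p)=\langle\mathbf p_k\rangle_{\mathcal T}$. Lemma 1 gives

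$$\mathbf P(\mathcal B(\mathbf p))\le\mathbf b+\mathbf{DA}_{\mathcal T}\mathbf P(\mathbf p),\qquad b_k=d_k\langle\mathbf s_k\rangle_{\mathcal T}+\frac{c_k}{|\mathcal T|\ln(1+d_k)}.$$

Put $\bar{\mathbf P}=(\mathbf I-\mathbf{DA}_{\mathcal T})^{-1}\mathbf b$. Choose $\boldsymbol\zeta>\mathbf 0$ and $\alpha\in(0,1)$ with $\mathbf{DA}_{\mathcal T}\boldsymbol\zeta\le\alpha\boldsymbol\zeta$; for example, $\boldsymbol\zeta=(\mathbf I-\mathbf{DA}_{\mathcal T})^{-1}\mathbf 1$ works. For $\epsilon\ge0$ we then have

$$\mathcal B(\mathcal Q_\epsilon)\subseteq\mathcal Q_{\alpha\epsilon},\qquad\text{where }\mathcal Q_\epsilon=\{\mathbf p\ge\mathbf 0:\mathbf P(\mathbf p)\le\bar{\mathbf P}+\epsilon\boldsymbol\zeta\}.\tag{12}$$

The set $\mathcal B(\mathcal Q_0)$ is bounded, because every entry of $\mathcal B_k(\mathbf p)$ is at most $L_k\le\langle\mathbf x_k(\mathbf p)+\mathcal B_k(\mathbf p)\rangle_{\mathcal T}$. Brouwer's theorem, applied to the intersection of $\mathcal Q_0$ with a large cube, gives a DE.

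Every DE lies in some $\mathcal Q_\epsilon$, hence in $\mathcal Q_0$ by (12), and hence in $\mathcal B(\mathcal Q_0)$. The set of DE is closed, so it is compact. ∎

## Appendix C: Sensitivity of the Best Response

On $\mathbb R^N$ we use the norm

$$\|\mathbf v\|=\max_nv_n^++\max_nv_n^-=\operatorname{diam}\{0,v_1,\dots,v_N\}.$$

It satisfies $\|\mathbf v\|_\infty\le\|\mathbf v\|\le2\|\mathbf v\|_\infty$. Directly from the definition, for $\mathbf d\ge\mathbf 0$ and any $\mathbf z$,

$$\|\mathbf d\circ\mathbf v\|\le\big(\max_nd_n\big)\|\mathbf v\|,\qquad|\mathbf z^T\mathbf v|\le\max\Big\{\sum_nz_n^+,\sum_nz_n^-\Big\}\|\mathbf v\|.\tag{13}$$

Let $\mathbf x(t)>\mathbf 0$, $t\in[0,1]$, be a smooth path, and put $\mathbf p(t)=\mathbf F(\mathbf x(t))$. By Proposition 1, $L$ and $\mathbf p$ are Lipschitz in $t$, hence differentiable almost everywhere. Fix an interior point of differentiability. Let $\mathcal S=\{n:p_n>0\}$ and $m=|\mathcal S|\ge1$.

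For $n\notin\mathcal S$, the nonnegative functions $p_n$ and $\gamma_n$ are at a minimum, so their derivatives vanish. The left-hand side of a tight inequality in (4) is also at a minimum. Setting its derivative to zero gives $\dot L=\sum_{\ell\in\mathcal S}w_\ell\dot x_\ell$, where

$$w_\ell=\frac{1+\gamma_\ell}{m}\ \ \text{(rate-limited)},\qquad w_\ell=\frac{\gamma_\ell}{\sum_{n\in\mathcal S}\ln(1+\gamma_n)}\ \ \text{(efficiency-limited)}.\tag{14}$$

Set $w_\ell=0$ outside $\mathcal S$. Then $\dot{\mathbf p}=\mathbf J\dot{\mathbf x}$, where $(\mathbf{Jv})_n=\mathbf w^T\mathbf v-v_n$ for $n\in\mathcal S$, and $(\mathbf{Jv})_n=0$ otherwise.

**Lemma 2.** *Let $\mathbf x,\mathbf x'\ge\mathbf s$.*

*(a) Suppose $\langle\mathbf x\rangle,\langle\mathbf x'\rangle\le X\le\infty$, and define $\boldsymbol\Gamma=(\Gamma_n)$ as in (7). Then*

$$\|\mathbf F(\mathbf x')-\mathbf F(\mathbf x)\|\le\|\boldsymbol\Gamma\circ(\mathbf x'-\mathbf x)\|.\tag{15}$$

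*(b) Let $\Gamma>1$ be at least $g$ and at least every $\eta(c/s_n)$. Then $\|\mathbf F(\mathbf x')-\mathbf F(\mathbf x)\|\le\Gamma\|\mathbf x'-\mathbf x\|$. If equality holds and $\mathbf x\ne\mathbf x'$, there is an $n$ with $\mathbf F(\mathbf x)=\Gamma x_n\mathbf e_n$ and $\mathbf F(\mathbf x')=\Gamma x_n'\mathbf e_n$.*

*Proof:* (a) By integration along the segment from $\mathbf x$ to $\mathbf x'$, it suffices to show $\|\mathbf{Jv}\|\le\|\mathbf y\|$ for every $\mathbf v$, where $\mathbf y=\boldsymbol\Gamma\circ\mathbf v$. We have

$$\|\mathbf{Jv}\|=\operatorname{diam}\big(\{\mathbf w^T\mathbf v\}\cup\{v_n:n\in\mathcal S\}\big).$$

Since all $\Gamma_n\ge1$, (13) gives $|v_n-v_\ell|\le\|\mathbf v\|\le\|\mathbf y\|$.

Now fix $n\in\mathcal S$ and view $\mathbf w^T\mathbf v-v_n$ as a linear form in $\mathbf y$. It has at most one negative coefficient, of modulus at most $1/\Gamma_n\le1$. Its positive coefficients sum to

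$$\Sigma_n=\sum_{\ell\in\mathcal S\setminus\{n\}}\frac{w_\ell}{\Gamma_\ell}+\frac{(w_n-1)^+}{\Gamma_n}.\tag{16}$$

By (13), it remains to prove $\Sigma_n\le1$.

If the user is efficiency-limited, then $h(\gamma_\ell)\le c/s_\ell$, so $\gamma_\ell\le\Gamma_\ell\ln(1+\gamma_\ell)$. As $w_n>0$, we get $\Sigma_n<\sum_\ell w_\ell/\Gamma_\ell\le1$.

If the user is rate-limited, put $G=\max\{1,g\}$. For $\ell\in\mathcal S$, Lemma 1 gives $1+\gamma_\ell=L/x_\ell\le2^\theta X/s_\ell$. Hence $\Gamma_\ell\ge\min\{G,1+\gamma_\ell\}$, and so $(1+\gamma_\ell)/\Gamma_\ell\le1+\gamma_\ell/G$. Also $(w_n-1)^+\le\gamma_n/m$. With $\tau=\sum_{\ell\ne n}\gamma_\ell$, this yields

$$m\Sigma_n\le m-1+\frac\tau G+\frac{\gamma_n}{\min\{G,1+\gamma_n\}}.$$

The rate equality implies $(1+\tau)(1+\gamma_n)\le1+g$, so $\tau(1+\gamma_n)+\gamma_n\le G$. Therefore both $\tau+\gamma_n\le G$ and $\tau/G\le1/(1+\gamma_n)$ hold. Whichever value the minimum takes, the last two terms sum to at most one. Thus $\Sigma_n\le1$.

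(b) The inequality follows from (a) with $X=\infty$. For the equality case, repeat the argument with all $\Gamma_n$ replaced by $\Gamma$ and with $\mathbf v=\mathbf x'-\mathbf x\ne\mathbf 0$. Since $\Gamma>1$, the bounds on $|v_n-v_\ell|$ and on the negative coefficient become strict. In the efficiency-limited case, $\Sigma_n<1$. In the rate-limited case, $\sum_\ell\gamma_\ell\le g$ gives $\Sigma_n\le(m-1+g)/(m\Gamma)$, which is less than one unless $m=1$ and $g=\Gamma$.

Equality therefore forces almost every $t$ into one of the sets $\{t:\mathbf F(\mathbf x(t))=\Gamma x_n(t)\mathbf e_n\}$. These finitely many sets are closed, so they cover $[0,1]$. They are also disjoint, so by connectedness one of them is all of $[0,1]$. ∎

## Appendix D: Proofs of Propositions 3–5

*Propositions 3 and 5.* First take $X_k=\infty$. By (1), (13) and (15), for all profiles $\mathbf p,\mathbf p'$,

$$\|\mathcal B_k(\mathbf p)-\mathcal B_k(\mathbf p')\|\le\sum_jM_{kj}\|\mathbf p_j-\mathbf p_j'\|.\tag{17}$$

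Choose $\boldsymbol\pi>\mathbf 0$ and $\beta<1$ with $\mathbf M\boldsymbol\pi\le\beta\boldsymbol\pi$. Then $\mathcal B$ is a contraction of the nonnegative orthant in the norm $\max_k\|\mathbf p_k\|/\pi_k$. Banach's theorem gives a unique DE and geometric convergence.

Now take $\mathbf X$ from (6), and use the sets (12) with $\mathcal T=\mathcal N$ and the given $\mathbf D$. Since $\bar{\mathbf P}=\mathbf D(\bar{\mathbf s}+\mathbf A\bar{\mathbf P})+\bar{\mathbf c}$, we have $\mathbf X=\bar{\mathbf s}+\mathbf A\bar{\mathbf P}$. Thus $\langle\mathbf x_k(\mathbf p)\rangle\le X_k+\epsilon(\mathbf A\boldsymbol\zeta)_k$ on $\mathcal Q_\epsilon$.

For small $\epsilon>0$, the matrix (7) formed with these larger bounds still has spectral radius below one. Hence $\mathcal B$ is a contraction of the compact set $\mathcal Q_\epsilon$. By (12), this set contains every DE and is reached by every synchronous orbit in finitely many steps.

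For asynchronous updates we use the nested-set argument of [12]. Let $\mathcal U'\subseteq\mathcal U$ be products of per-user sets with $\mathcal B(\mathcal U)\subseteq\mathcal U'$. Iterates that start in $\mathcal U$ remain there. Iterates that eventually remain in $\mathcal U$ eventually remain in $\mathcal U'$, since old information expires and every user updates again. Apply this first to the sets (12), if $\mathbf X$ is finite. Then apply it to shrinking balls around the DE, intersected with the domain of the contraction. ∎

*Proposition 4.* Let $\|\cdot\|_*$ be the norm dual to $\|\cdot\|$, and put $G_k=\max\{1,g_k\}$. The proof of Lemma 2 with $c=0$ and $X=\infty$ shows that $\mathbf J_k$ has operator norm at most $G_k$. Hence $\|\mathbf J_k^T\mathbf v\|_*\le G_k\|\mathbf v\|_*$. The first inequality of (13) also holds in the dual norm.

Let $\mathbf x,\mathbf x'$ be the vectors (1) at two DE. With logarithms and exponentials taken entrywise, set

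$$\mathbf v_k=\ln\mathbf x_k'-\ln\mathbf x_k,\qquad\mathbf x_k(t)=\mathbf x_k\circ e^{t\mathbf v_k},\qquad\mathbf p_k(t)=\mathbf F_k(\mathbf x_k(t)).$$

All users are rate-limited, so $w_\ell x_\ell=L/m$ on $\mathcal S$. It follows that $\dot p_{k,n}/x_{k,n}(t)=(\mathbf J_k^T\mathbf v_k)_n$ almost everywhere.

Let $y_{k,n}(t)=s_{k,n}+\sum_ja_{kj,n}p_{j,n}(t)$. This path runs from $\mathbf x$ to $\mathbf x'$, and

$$\frac{d}{dt}\ln y_{k,n}=\sum_j\frac{a_{kj,n}x_{j,n}(t)}{y_{k,n}(t)}(\mathbf J_j^T\mathbf v_j)_n.$$

Each fraction lies in $[0,\hat A_{kj}]$. Integrating gives $\|\mathbf v_k\|_*\le\sum_j\hat A_{kj}G_j\|\mathbf v_j\|_*$. Since $\rho(\hat{\mathbf A}\operatorname{diag}(G_k))<1$, all $\mathbf v_k$ vanish, and the two DE coincide. ∎

*The comparison in Remark 2.* By (14),

$$\Xi_k=\sup_{\mathbf x\ge\mathbf s_k}\ \sum_{\ell\in\mathcal S}\omega_{kk,\ell}^{-2}\big[(m-1)w_\ell^2+(w_\ell-1)^2\big].$$

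We claim that $\Xi_k\ge\Gamma_{k,n}^2/\omega_{kk,n}^2$ for every $n$, where $X_k=\infty$.

If $\Gamma_{k,n}=g_k$, take $x_n$ large and the other entries much larger. The user is then rate-limited, with $m=1$ and $w_n-1=g_k$.

Otherwise, $\Gamma_{k,n}=\bar\gamma/\ln(1+\bar\gamma)>g_k$, where $h(\bar\gamma)=c_k/s_{k,n}$. Then $\bar\gamma>g_k$. This is clear if $R_k=0$, while for $R_k\ge1$ the contrary would give $\Gamma_{k,n}\le g_k/R_k\le g_k$. Take $x_n=s_{k,n}$, let a second entry increase to $(1+\bar\gamma)s_{k,n}$, and keep the others large. The user is eventually efficiency-limited with $m=2$, and $w_n\to\Gamma_{k,n}$. This proves the claim.

Consequently $\sum_jM_{kj}^2\le C_k$, and $\rho(\mathbf M)\le\max_k\sqrt{(K-1)C_k}$. ∎

## Appendix E: Proof of Proposition 6(a) and (b)

(a) Sufficiency follows from Proposition 2. Conversely, suppose $a(2^\theta-1)\ge1$. Consider a *ring* of three users, each with target $\theta$, noise $s$ on every subcarrier, and circuit power $qs$. User $k$ hears only user $k-1$ (modulo 3), with gain $a$ on every subcarrier.

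The ring is feasible. Place user 1 on subcarrier 1 and user 2 on subcarrier 2, and choose sufficient powers in the order $2,3,1$.

At a DE we would have $p_{k,n}=(L_k-s-ap_{k-1,n})^+$. Thus $p_{1,n}$ is a fixed point of a composition of three nonincreasing maps that do not depend on $n$. This composition is nonincreasing and has at most one fixed point. Hence $p_{k,n}=p_k$ for all $k$ and $n$. The rate constraints then give $p_k\ge(2^\theta-1)(s+ap_{k-1})>p_{k-1}$ around the ring, a contradiction.

(b) If $a\Gamma<1$, apply Propositions 3 and 5 with $X_k=\infty$. Let $a\Gamma=1$. Since $N\ge2$, we have $2^\theta-1<\Gamma$, so a DE $\mathbf p^\star$ exists. It suffices to show that every synchronous orbit converges to $\mathbf p^\star$, because a second DE would be a constant orbit.

By (17), the distance $\max_k\|\mathbf p_k[t]-\mathbf p_k^\star\|$ is nonincreasing. Suppose its limit $\Delta$ is positive. The orbit is bounded, so its set $\Omega$ of limit points is nonempty and satisfies $\mathcal B(\Omega)=\Omega$. Every point of $\Omega$ is at distance $\Delta$ from $\mathbf p^\star$.

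Let $\mathbf p\in\Omega$, and write $\mathbf p=\mathcal B(\mathbf p')$ with $\mathbf p'\in\Omega$. Take any $k$ with $\|\mathbf p_k-\mathbf p_k^\star\|=\Delta$. Since $\|\mathbf x_k(\mathbf p')-\mathbf x_k(\mathbf p^\star)\|\le\Delta/\Gamma$, equality holds in Lemma 2(b). So for some $n$,

$$\mathbf p_k=\Gamma x_{k,n}(\mathbf p')\mathbf e_n,\qquad\mathbf p_k^\star=\Gamma x_{k,n}(\mathbf p^\star)\mathbf e_n.\tag{18}$$

In particular, the set

$$\mathcal E=\{(k,n):|p_{k,n}-p_{k,n}^\star|=\Delta\text{ for some }\mathbf p\in\Omega\}$$

is nonempty. For each $(k,n)\in\mathcal E$ and a corresponding $\mathbf p$, (18) holds with that same $n$. Therefore

$$\Delta=\Gamma\Big|\sum_ja_{kj,n}(p_{j,n}'-p_{j,n}^\star)\Big|.$$

This forces $\Gamma\sum_ja_{kj,n}=1$, and $(j,n)\in\mathcal E$ whenever $a_{kj,n}>0$. Choose $(k,n)\in\mathcal E$ minimizing $p_{k,n}^\star$. Then

$$p_{k,n}^\star=\Gamma s_{k,n}+\Gamma\sum_ja_{kj,n}p_{j,n}^\star\ge\Gamma s_{k,n}+p_{k,n}^\star,$$

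which is impossible. ∎

## Appendix F: Proof of Proposition 6(c)

Decreasing $a$, $\theta$ and $q$ slightly, we may assume that they are rational, while $\Gamma>1$ and $a\Gamma>1$ still hold. All users in this appendix have noise levels at least one. Their other parameters depend on the case.

- *Case E, $\Gamma=\eta(q)$.* Each user has target $0$ and circuit power $q$, and is always efficiency-limited.
- *Case R, $\Gamma=2^{N\theta}-1>\eta(q)$.* Each user has target $\theta$ and a fixed rational circuit power $c\le\min\{q,h(2^\theta-1)\}$, positive if $q>0$. The rate constraint forces some $\gamma_n\ge2^\theta-1$, which implies the second inequality in (4). So the user is always rate-limited.

For $x\ge1$, let $L_0(x)>x$ be the water level of such a user when it is confined to one subcarrier with noise plus interference $x$. This function is strictly increasing. If all other subcarriers have noise plus interference at least $L_0(x)$, the unconfined user behaves in the same way. Put $\Lambda=L_0(1)$. Noise levels not specified below equal a large rational constant, chosen so that those subcarriers stay unused.

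A *chain* is a sequence of users in which each user after the first hears only its predecessor, with gain $a$, on one subcarrier. The *input* of a user is the interference it receives. Its *output* is $a$ times its power on a designated subcarrier. A chain takes its input and delivers its output on subcarrier 1.

**Lemma 3.** *There are $H>0$ and three chains with rational data that map each input $Hy$, $y\ge0$, to $H\phi_-(y)$, $H\phi_+(y)$ and $H\bar\phi(y)$, respectively. These functions are continuous and monotone, take values in $[0,1]$, and satisfy*

$$\phi_-(y)=\begin{cases}0,&y\le\frac15\\1,&y\ge\frac25\end{cases}\qquad\phi_+(y)=\begin{cases}0,&y\le\frac35\\1,&y\ge\frac45\end{cases}\qquad\bar\phi(y)=\begin{cases}1,&y\le\frac15\\0,&y\ge\frac25.\end{cases}$$

*Proof:* We build the chains in four steps, writing $I$ for an input.

*1) Inverter.* Give a user noise $\Lambda-b$ on subcarrier 1 and noise $1$ on subcarrier 2. Its input and output are on subcarrier 1. The output has the form $\psi(b-I)$, where $\psi$ is continuous and $\psi(t)=0$ for $t\le0$.

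For small $t>0$, both subcarriers are active. The implicit function theorem, applied to the tight equation in (4) with $\mathcal S=\{1,2\}$, shows that $\psi$ is smooth up to $t=0$ from the right. By (14), $\psi'(0+)=a(1-w_1)$, which is $a$ in Case E and $a/2$ in Case R. Fix $t_0\in(0,\Lambda-1)$ such that $\psi$ is nondecreasing and at most one on $(-\infty,t_0]$.

*2) Switch.* Suppose a user has noise plus interference $x_0+I$ on one of the subcarriers $1,2$. Give it noise $L_0(x_0)$ on the other, which carries its output. By Proposition 1, the output is continuous and nondecreasing in $I\ge0$, and it vanishes at $I=0$. For small $I>0$, both subcarriers are active. As in step 1, (14) gives the right derivative at zero. It is $a\eta(q)$ in Case E with $x_0=1$, and $a2^{N\theta}/2$ in Case R.

*3) Amplifier.* We construct a chain whose transfer function $f$ on $[0,1]$ is continuous and nondecreasing, with $f(0)=0$ and $f'(0+)$ as large as desired.

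In Case E, use $2\ell$ switches with $x_0=1$, alternating between the two subcarriers. Then $f'(0+)=(a\Gamma)^{2\ell}$.

In Case R, start with $\ell$ users that have noise $1$ on subcarrier 1 and use no other subcarrier. Each maps $I$ to $a\Gamma(1+I)$ on the bounded range of inputs that occurs. A following user with noise $1$ on subcarrier 1 therefore sees $x_0+(a\Gamma)^\ell I$, where $x_0=\sum_{i=0}^\ell(a\Gamma)^i$. Make this user a switch to subcarrier 2, and append a switch back to subcarrier 1. Then $f'(0+)=(a\Gamma)^\ell(a2^{N\theta}/2)^2$.

In both cases the slope tends to infinity with $\ell$, because $a\Gamma>1$.

*4) Gates.* Choose $\ell$ so that $f'(0+)\psi'(0+)>1$ and $f'(0+)\psi'(0+)^2>10$. For all small $\delta>0$, the number $H=\psi(\delta)$ then satisfies $\max\{\delta,H\}\le t_0$ and

$$f(H)>\delta,\qquad f(\psi(H/10))>\delta.\tag{19}$$

Fix such a $\delta$ with $\Lambda-\delta$ rational. Raise the noise $L_0(x_0)$ of each switch to a nearby rational number. This keeps $f$ continuous and nondecreasing with $f(0)=0$, and it preserves (19).

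The amplifier followed by an inverter computes $\iota(I)=\psi(\delta-f(I))$. This is a nonincreasing map from $[0,1]$ to $[0,H]$, with $\iota(0)=H$ and $\iota(H)=\iota(\psi(H/10))=0$.

For $\tau\in\{1/5,3/5\}$, choose $b$ strictly between $(\tau+1/10)H$ and $(\tau+1/5)H$, with $\Lambda-b$ rational. The function $\iota(\psi(b-Hy))/H$ is nondecreasing in $y$. It equals $0$ for $y\le\tau$ and $1$ for $y\ge\tau+1/5$. This gives $\phi_-$ and $\phi_+$. Finally, set $\bar\phi(y)=\iota(H\phi_-(y))/H$. ∎

A *circuit* is a finite system with one equation for each variable, of the form

$$y_i=\phi^{(i)}\Big(\frac{y_{j(i)}+y_{j'(i)}}2\Big),\qquad\phi^{(i)}\in\{\phi_-,\phi_+,\bar\phi\},\tag{20}$$

where indices may coincide. Use one chain for each equation. Its first user hears the last users of chains $j(i)$ and $j'(i)$ on subcarrier 1, with gain $a/2$ each, or gain $a$ if they coincide.

This network belongs to $\mathcal C$. At a DE, the input of a chain determines all its powers. So the DE correspond bijectively to the solutions of (20), with $Hy_i$ equal to the output of chain $i$. A solution always exists, by Brouwer's theorem on the unit cube.

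The circuit $y=\phi_-(y)$ has the solutions $0$ and $1$, so its network has several DE.

The circuit $y=\bar\phi(y)$ has exactly one solution, since $\bar\phi$ is nonincreasing. If its chain has $K$ users, the synchronous iteration satisfies $y[t+K]=\bar\phi(y[t])$. Starting from $\mathbf 0$, the values $y[0],y[K],y[2K],\dots$ alternate between $0$ and $1$. ∎

For Remark 3, connect two opposite switches with $x_0=1$ in a loop. Their composite transfer function vanishes at zero and, under the stated conditions, has slope greater than one there. It is bounded, because neither water level can exceed $L_0(\Lambda)$. It therefore also has a positive fixed point, which gives a second DE.

## Appendix G: Proof of Proposition 7

The chains of Lemma 3 depend only on the fixed parameters. A circuit can therefore be converted into a network in polynomial time. Define

$$\mathrm{OR}(y,y')=\phi_-\big(\tfrac{y+y'}2\big),\qquad\mathrm{AND}(y,y')=\phi_+\big(\tfrac{y+y'}2\big).$$

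These gates are correct on Boolean inputs. For inputs in $[0,1]$, a positive OR has at least one positive input, and a positive AND has two.

(a) Take a formula in conjunctive normal form. By adding a new variable as a unit clause, we may assume that the all-false assignment does not satisfy it. For each variable, introduce $y_i$, and represent its positive and negative literals by $\phi_+(y_i)$ and $\bar\phi(y_i)$. Evaluate the formula with OR and AND gates, and call the result $z$. Close the circuit with the equations $y_i=\mathrm{AND}(y_i,z)$.

If $z=0$, all $y_i$ vanish, and the remaining values are determined. This is a solution, so there is exactly one solution with $z=0$.

If a solution has $z>0$, every clause contains a literal with positive value. Declaring variable $i$ true exactly when $y_i>1/2$ then satisfies the formula. Conversely, every satisfying assignment gives a solution with $z=1$. Thus the network has several DE if the formula is satisfiable, and exactly one otherwise.

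(b) An instance of Pure-Circuit consists of nodes and gates, with each node the output of exactly one gate. One must assign a value in $\{0,1,\bot\}$ to each node, subject to the following rules.

- A NOR gate has two inputs. It outputs $1$ if both are $0$, and $0$ if either is $1$.
- A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

This problem is PPAD-complete [13, Thm. 2.1].

Represent NOR by $\bar\phi((y+y')/2)$, and represent the two outputs of PURIFY by $\phi_-(y)$ and $\phi_+(y)$. The resulting network has a DE. The chains have bounded length, and best responses are globally Lipschitz by Lemma 2. Hence, at an $\varepsilon$-equilibrium, each equation (20) holds up to an error $C\varepsilon$, with $C$ independent of the instance. Fix $\varepsilon$ with $C\varepsilon\le1/10$.

Decode $y\le1/10$ as $0$, $y\ge9/10$ as $1$, and other values as $\bot$. The NOR rule holds because the mean input is at most $1/10$ in its first case and at least $9/20>2/5$ in its second. The PURIFY rule holds for inputs decoded as $0$ or $1$ by Lemma 3. For any input $y$, either $\phi_-(y)=1$ or $\phi_+(y)=0$, so at least one output is decoded in $\{0,1\}$. The decoded assignment therefore solves the instance.

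(c) Here $a\Gamma>1$ as well. Make the initial reduction of the parameters in Appendix F small enough to preserve $a(2^\theta-1)>1$. Choose a rational $a_0<a$ with $a_0(2^\theta-1)\ge1$. We extend the network of (a) as follows.

First add a user of the type in Appendix F, with input $Hz$ on subcarrier 1 and noise vector $(1,\Lambda',\dots,\Lambda')$, where $\Lambda'\in(\Lambda,L_0(1+H))$ is rational. Its powers on subcarriers $2,\dots,N$ are all zero if $z=0$, and all positive if $z=1$.

Next add the ring of Appendix E, with gain $a_0$ and a small rational noise level $s$. Ring user 1 also hears the new user on subcarriers $2,\dots,N$. Ring user 2 also hears the last user of the chain for $z$ on subcarrier 1. Both extra links have gain $a-a_0$.

The network belongs to $\mathcal C$. It is feasible, because the ring does not affect the other users and can meet its targets under any fixed external interference.

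If the formula is unsatisfiable, any DE must have $z=0$. The ring then receives no external interference, so by Appendix E there is no DE.

If the formula is satisfiable, fix an equilibrium of the users outside the ring with $z=1$. Confine ring user 1 to subcarrier 1 and ring user 2 to subcarriers $2,\dots,N$. User 2 then receives no interference on its subcarriers, so best responses can be computed in the order $2,3,1$. The three water levels are proportional to $s$, by homogeneity of (4) and because the circuit powers are $qs$.

The external interference on the excluded subcarriers is positive and depends on neither $s$ nor the formula. For a sufficiently small constant $s$, it exceeds these water levels. The confined responses are then unconfined best responses, and the profile is a DE. Thus a DE exists if and only if the formula is satisfiable. ∎

## References

[1] G. Bacci, E. V. Belmega, P. Mertikopoulos, and L. Sanguinetti, "Energy-aware competitive power allocation for heterogeneous networks under QoS constraints," *IEEE Trans. Wireless Commun.*, vol. 14, no. 9, 2015.

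[2] W. Yu, G. Ginis, and J. Cioffi, "Distributed multiuser power control for digital subscriber lines," *IEEE J. Sel. Areas Commun.*, vol. 20, no. 5, pp. 1105–1115, 2002.

[3] K. W. Shum, K.-K. Leung, and C. W. Sung, "Convergence of iterative waterfilling algorithm for Gaussian interference channels," *IEEE J. Sel. Areas Commun.*, vol. 25, no. 6, pp. 1091–1100, 2007.

[4] G. Scutari, D. P. Palomar, and S. Barbarossa, "Asynchronous iterative waterfilling for Gaussian frequency-selective interference channels," arXiv:0801.2480.

[5] A. Leshem and E. Zehavi, "Game theory and the frequency selective interference channel: A tutorial," arXiv:0903.2174.

[6] J.-S. Pang, G. Scutari, F. Facchinei, and C. Wang, "Distributed power allocation with rate constraints in Gaussian parallel interference channels," *IEEE Trans. Inf. Theory*, vol. 54, no. 8, pp. 3471–3489, 2008. Theorem numbers refer to arXiv:cs/0702162.

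[7] G. Miao, N. Himayat, G. Y. Li, and S. Talwar, "Distributed interference-aware energy-efficient power optimization," *IEEE Trans. Wireless Commun.*, vol. 10, no. 4, pp. 1323–1333, 2011.

[8] I. Stupia, L. Sanguinetti, G. Bacci, and L. Vandendorpe, "Power control in networks with heterogeneous users: A quasi-variational inequality approach," arXiv:1308.4840.

[9] A. Zappone, L. Sanguinetti, G. Bacci, E. Jorswieck, and M. Debbah, "Energy-efficient power control: A look at 5G wireless technologies," arXiv:1503.04609.

[10] G. Debreu, "A social equilibrium existence theorem," *Proc. Natl. Acad. Sci. USA*, vol. 38, no. 10, pp. 886–893, 1952.

[11] C. Isheden, Z. Chong, E. Jorswieck, and G. Fettweis, "Framework for link-level energy efficiency optimization with informed transmitter," *IEEE Trans. Wireless Commun.*, vol. 11, no. 8, pp. 2946–2957, 2012.

[12] D. P. Bertsekas and J. N. Tsitsiklis, *Parallel and Distributed Computation: Numerical Methods*. Prentice-Hall, 1989, ch. 6.

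[13] A. Deligkas, J. Fearnley, A. Hollender, and T. Melissourgos, "Pure-Circuit: Tight inapproximability for PPAD," *J. ACM*, vol. 71, 2024; arXiv:2209.15149.
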